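\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sB}{{\mathcal{B}}}
\newcommand{\sC}{{\mathcal{C}}}
\newcommand{\sD}{{\mathcal{D}}}
\newcommand{\sG}{{\mathcal{G}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sI}{{\mathcal{I}}}
\newcommand{\sL}{{\mathcal{L}}}
\newcommand{\sM}{{\mathcal{M}}}
\newcommand{\sN}{{\mathcal{N}}}
\newcommand{\sR}{{\mathcal{R}}}
\newcommand{\sV}{{\mathcal{V}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[CR submanifolds and Levi-flat subvarieties]{CR submanifolds of
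arbitrary codimension and Levi-flat subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A germ of a generic real-analytic submanifold of any codimension is shown to
lie in a possibly singular real-analytic Levi-flat hypersurface exactly when
some nonconstant meromorphic function is real valued on it.  The number of such
hypersurfaces is found, and the algebraic case is settled.  Lebl's projection
criterion for codimension 2 is extended to all codimensions, where it detects
Levi-flat subvarieties that need not be hypersurfaces.  The possible values of
the three invariants involved are determined completely.  In particular, in
every codimension greater than 2 there is a submanifold that lies in a proper
Levi-flat subvariety but in no Levi-flat hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of when a generic real-analytic submanifold
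lies in a singular Levi-flat hypersurface.  Lebl \cite{Leb07} raised it while
studying the modulus uniqueness property, which says that the modulus of a
holomorphic function on the submanifold determines the function up to a
constant factor.  That property fails precisely when a nonconstant meromorphic
function is real valued on the submanifold, and such a function produces a
Levi-flat hypersurface.  The converse was left open in \cite{Leb07}, and
containment was characterized only in codimension 2.  We treat both problems in
every codimension.

Our reference for CR geometry is \cite{BER99}.  Throughout, $M \subset \C^N$
is a germ at the origin of a generic real-analytic submanifold, of codimension
$d \geq 1$ and CR dimension $n = N-d$.  We use \emph{normal coordinates}
$Z=(z,w) \in \C^n \times \C^d$, in which $M$ has the equation
$w = Q(z,\bar z,\bar w)$ with
\[
Q(z,0,\tau) \equiv Q(0,\chi,\tau) \equiv \tau, \qquad
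Q\bigl(z,\chi,\bar Q(\chi,z,w)\bigr) \equiv w .
\]
Here $\bar f(\zeta) := \overline{f(\bar\zeta)}$ for any holomorphic $f$.  The
\emph{projection} of $M$ is its image under $(z,w) \mapsto w$.

A \emph{Levi-flat subvariety} of codimension $k$ will mean an irreducible germ
$V$ at $0$ of a real-analytic subvariety of dimension $2N-k$, with the following
property: near some points arbitrarily close to $0$, the set $V$ has the form
$\{ \Im f_1 = \dots = \Im f_k = 0 \}$ for a holomorphic submersion $f$.  We
allow $k=0$.  For $k=1$ we obtain the irreducible \emph{Levi-flat
hypersurfaces} of Burns and Gong \cite{BG99}, and we write $H^*$ for the set of
points near which such an $H$ is a manifold of dimension $2N-1$.  Irreducibility
costs nothing, because $M$ lies in a finite union of subvarieties only if it
lies in one of them.  We attach three integers to $M$:
\begin{itemize}
\item $q$ is the codimension in $M$ of the CR orbits of largest dimension, so
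that $M$ is nowhere minimal if and only if $q \geq 1$;
\item $r$ is the largest codimension of a Levi-flat subvariety containing $M$;
\item $m$ is the largest number of germs $f_1,\dots,f_m$ at $0$ of meromorphic
functions that are real valued on $M$ and satisfy
$df_1 \wedge \dots \wedge df_m \not\equiv 0$.
\end{itemize}

The main theorem of \cite{Leb07} assumes $d=2$ and $q \geq 1$.  It states that
$M \subset \overline{H^*}$ for some Levi-flat hypersurface $H$ exactly when the
projection of $M$ lies in a real-analytic hypersurface.  It adds that an
algebraic $H$ exists for algebraic $M$, and that $H$ is unique when $q=1$.  Our
first result needs no assumption on $d$ or $q$.

\begin{thm} \label{thm:hyp}
For $M$ of any codimension, the following are equivalent.
\begin{enumerate}[(i)]
\item $M \subset H$ for some Levi-flat hypersurface $H$.
\item $M \subset \overline{H^*}$ for some Levi-flat hypersurface $H$.
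\item $m \geq 1$, that is, $M$ does not have the modulus uniqueness property
at $0$.
\end{enumerate}
Exactly one Levi-flat hypersurface contains $M$ if $m=1$, and uncountably many
do if $m \geq 2$.  If $M$ is real-algebraic, then $m=q$, and for $q \geq 1$ the
hypersurface in (ii) can be taken real-algebraic.
\end{thm}

The projection criterion also has a form valid in all codimensions, but the
projection has to be iterated.  For $t=(z,\chi)$ put
$Q_t(\tau) := Q(z,\chi,\tau)$, and let
\[
\Psi_k(t_1,\dots,t_k,\tau) :=
\bigl( Q_{t_k} \circ \dots \circ Q_{t_1}(\tau), \tau \bigr)
\in \C^d \times \C^d .
\]
A germ $F(w,\bar w)$ vanishes on $M$ if and only if $F \circ \Psi_1 \equiv 0$.

\begin{thm} \label{thm:hull}
Among the Levi-flat subvarieties containing $M$ there is one, $\hat M$, that is
contained in all the others.  For every $k \geq d-q$, the ideal of $\hat M$ is
generated by the germs $F(w,\bar w)$ with $F \circ \Psi_k \equiv 0$.  In
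particular, if $q \geq d-1$, then $\hat M = \C^n \times P$, where $P$ is the
smallest real-analytic germ containing the projection of $M$.
\end{thm}

So the projection computes $r$, whereas hypersurfaces are governed by $m$.  The
next theorem says exactly how these numbers can differ.

\begin{thm} \label{thm:values}
Let $n,d \geq 1$.  There is an $M$ of CR dimension $n$ and codimension $d$ with
invariants $(m,r,q)$ if and only if
\[
0 \leq m \leq r \leq q \leq d, \qquad
r = 1 \ \Rightarrow\ m=1, \qquad
q = d \ \Rightarrow\ m=d .
\]
\end{thm}

For $d \leq 2$ these conditions force $m=r$, and the three theorems give back
Lebl's.  The choice $(m,r,q) = (0,d-1,d-1)$ shows that his criterion is false in
every higher codimension, even if the subvariety containing the projection is
required to be Levi-flat.

\begin{cor}
For each $d \geq 3$ there is a nowhere minimal $M \subset \C^{d+1}$ of
codimension $d$ that lies in no Levi-flat hypersurface, although its projection
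lies in a Levi-flat subvariety of $\C^d$ of real dimension $d+1$.
\end{cor}

Let us place these results among the work done after \cite{Leb07}.  Lebl
\cite[Theorem 7.1]{Leb08} showed that a nowhere minimal $M$ of codimension 2
always lies in a subanalytic Levi-flat hypersurface.  Cerveau and Lins Neto
\cite{CLN11} proved that a codimension one holomorphic foliation tangent to a
real-analytic hypersurface has a meromorphic first integral, and Brunella
\cite{Bru12} gave a geometric proof.  When $q=1$ and $M$ meets $H^*$, the
implication from (ii) to (iii) can be deduced from that theorem.  In general
$M$ may lie in the singular set of $H$, and the Levi foliation of $H$ need not
extend to a holomorphic foliation \cite{Bru07}; see \cite{SS15} for multivalued
first integrals in that situation.  Lemma \ref{lem:weier} below rests on
Brunella's idea of reading first integrals off the family of Segre varieties.
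The maps $\Psi_k$ are a variant of the Segre sets of Baouendi, Ebenfelt and
Rothschild \cite{BER96}.

The complexification of $\hat M$ is the analytic closure of the graph of a
foliation.  Such closures are known to control first integrals for algebraic
foliations (compare \cite{Bon06}) and for germs in two variables
\cite[\S 1]{Bru12}.  Our examples show that this control is lost for germs in
three or more variables.  Their leaf spaces are neighbourhoods of rational
curves with few meromorphic functions.  Such neighbourhoods were found by Falla
Luza and Loray \cite{FL20}, and the device of gluing by exponentials is due to
Falla Luza, Loray and Sad \cite{FLS24}.  What has to be added is a way to
realize such a space as the leaf space of a germ of a real vector field.

In \S \ref{sec:fi} we describe the functions that are real valued on $M$ as
first integrals of a Lie algebra.  Theorem \ref{thm:hull} is proved in
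\S \ref{sec:hull}.  Theorem \ref{thm:hyp} is proved in \S \ref{sec:hyp}, apart
from the algebraic case, which occupies \S \ref{sec:alg}.  The examples needed
for Theorem \ref{thm:values} are built in \S \ref{sec:ex}.

\section{Real valued functions and first integrals} \label{sec:fi}

A \emph{general} point will mean a point outside some proper analytic subset,
taken as close to the origin as needed.  Write $\zeta = (\chi,\tau)$, and let
\[
\sM := \{ (Z,\zeta) \mid w = Q(z,\chi,\tau) \}
\]
be the complexification of $M$.  Both $(Z,\chi)$ and $(z,\zeta)$ are coordinate
systems on $\sM$.  Fix a small polydisc $W \subset \C^d$ centred at $0$.  For
each value of the parameter $t = (z,\chi)$ in a small polydisc about $0$, define
vector fields on $W$ by
\[
V_j(t) := \sum_{l=1}^d
\frac{\partial Q_l}{\partial z_j}\bigl(z,\chi,Q_t^{-1}(w)\bigr)
\frac{\partial}{\partial w_l}, \qquad j=1,\dots,n .
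\]
Then $V_j(z,0)=0$, and the fields $L_j := \partial/\partial z_j + V_j(z,\chi)$
are tangent to $\sM$.  Let $\fg$ be the complex Lie algebra of vector fields on
$W$ generated by all the $V_j(t)$.  A holomorphic or meromorphic function of $Z$
is a \emph{first integral} if it is independent of $z$ and annihilated by $\fg$.

Call $x \in W \cap \R^d$ \emph{regular} if the dimension of
$\fg(w) \subset T_w\C^d$ attains its maximum over $W$ at $w=x$.  General real
points are regular.  Note that $(0,x) \in M$.

\begin{lemma} \label{lem:fi}
\begin{enumerate}[(a)]
\item A holomorphic germ $f(Z)$ is a first integral if $L_j f=0$ for all $j$ and
all $(Z,\chi)$ in a nonempty open set.  Holomorphic and meromorphic germs at
points of $M$ that are real valued on $M$ are first integrals.
\item Every meromorphic first integral at $0$ equals $f_1+if_2$, where $f_1$ and
$f_2$ are meromorphic and real valued on $M$.  Hence $m$ is the largest number
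of independent meromorphic first integrals at $0$.
\item If $x$ is regular, then $\dim \fg(x) = d-q$.  Near $x$ there is a
submersion $f=(f_1,\dots,f_q)$, with $\bar f = f$ and $f \circ Q_t = f$ for small
$t$, whose level sets are the leaves of $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the identity theorem $L_jf=0$ for all $\chi$.  Taking $\chi=0$ shows that
$f$ is independent of $z$.  Thus $V_j(t)f=0$ for an open set of $t$, and so for
all $t$.  If $f$ is real valued on $M$, then $f(Z) = \bar f(\zeta)$ on an open
subset of $\sM$, and we apply $L_j$ to this identity.

(b) Let $f$ be a first integral defined near a real point $x$.  Then
$f(Q(z,\chi,\tau))$ does not depend on $z$, so $f \circ Q_t = f$.  On $M$ near
$(0,x)$ we get $f(w) = f(\bar w)$, that is, $\overline{f(w)} = \bar f(w)$.
Therefore $(f+\bar f)/2$ and $(f-\bar f)/(2i)$ are real valued on $M$, and by (a)
they are first integrals.  The case $x=0$ is (b).

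(c) Let $\dim \fg(x) = d-q'$.  The Frobenius theorem gives $q'$ first integrals
with independent differentials at $x$.  By the preceding paragraph they can be
chosen real valued on $M$, with $\bar f = f$ and $f \circ Q_t=f$.  They are
constant on CR orbits, and their restrictions to the generic manifold $M$ are
independent.  So $q \geq q'$.  Conversely, near a point whose orbit has maximal
dimension there are $q$ independent holomorphic functions that are real valued
on $M$ \cite[Proposition 3.2.2]{BER98}.  These are first integrals by (a), so
$q \leq q'$.
\end{proof}

For regular $x$ and $f$ as in (c), we let $\sL_x$ be the germ at $(x,x)$ of the
manifold
\[
\{ (w,\tau) \mid f(w) = f(\tau) \} .
\]
It has dimension $2d-q$, and it is the complexification of $\{ \Im f = 0 \}$.

\section{The smallest Levi-flat subvariety} \label{sec:hull}

We identify complex valued real-analytic germs with elements of
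$\C\{Z,\zeta\}$ by setting $\zeta = \bar Z$.  Conjugation becomes the involution
$F^*(Z,\zeta) := \bar F(\zeta,Z)$.  The ideal $I(V)$ of an irreducible
real-analytic germ $V$ is prime and invariant under this involution.  Its zero
set $\sV$ has complex dimension $\dim_\R V$; see \cite[Chapter V]{Nar66}.  We
will often use that a holomorphic germ vanishes on an irreducible germ $\sV$ as
soon as it vanishes on nonempty open subsets of $\sV$ arbitrarily close to $0$.
Unless we say otherwise, vector fields act on the variable $Z$.

In the following proposition $M$ is allowed to lie in the singular set of $V$.

\begin{prop} \label{prop:tangent}
If a Levi-flat subvariety $V$ contains $M$, then $I(V)$ is invariant under $\fg$
and under the $\partial/\partial z_j$.  It is generated by functions of
$(w,\tau)$.
\end{prop}

\begin{proof}
Let $k$ be the codimension of $V$.  Choose a small irreducible representative of
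$\sV$ on which generators of $I(V)$ are defined, and a representative of $\sM$
inside it.  By Hironaka's theorem (see \cite{BM97}) there are a connected complex
manifold $\sN$ and a proper surjective holomorphic map $\pi \colon \sN \to \sV$
that is biholomorphic over the regular part.  Write $\pi = (\pi_1,\pi_2)$,
corresponding to $(Z,\zeta)$.

Let $\sN^\circ$ be the set where $\pi$ is an immersion and $\pi_1,\pi_2$ are
submersions.  On it we have the distribution
$\sD := \ker d\pi_1 \oplus \ker d\pi_2$.  Since $V$ is Levi-flat, some open piece
of the regular part of $\sV$ has the form $\{ f(Z) = \bar f(\zeta) \}$, with $f$
a submersion to $\C^k$.  The preimage of this piece lies in $\sN^\circ$, and
there $\sD = \ker d(f \circ \pi_1)$.  So $\sN^\circ$ is the complement of a
proper analytic subset.  It is therefore connected, and $\sD$ is involutive on
all of it.  As $\sD \supset \ker d\pi_1$, it is locally the pullback under
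$\pi_1$ of an involutive distribution of rank $N-k$.

The set $\pi^{-1}(\sM)$ is a countable union of complex submanifolds, and it is
mapped onto $\sM$.  By Sard's theorem, one of these submanifolds $S$ has a point
$a$ at which $\pi|_S \colon S \to \sM$ is a submersion.  Both projections of
$\sM$ to $\C^N$ are submersions, so $\pi_1$ and $\pi_2$ are submersions near $a$.
Identify a neighbourhood of $a$ with a product of polydiscs $B \times B'$ so that
$\pi_1(Z,v) = Z$.  On it $\ker d\pi_2$ is a vector bundle.

Choose $v_0$ so that $B^\circ := \{ Z \in B \mid (Z,v_0) \in \sN^\circ \}$ is
nonempty, and hence dense in $B$.  The spaces
$\sG_Z := d\pi_1 (\ker d\pi_2|_{(Z,v_0)})$ form an involutive distribution on
$B^\circ$.  For $Z \in B^\circ$, the set of $v$ with $(Z,v) \in \sN^\circ$ is
connected and dense in $B'$, and $d\pi_1(\ker d\pi_2)$ is locally constant on
it.  By continuity,
\begin{equation} \label{eq:incl}
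d\pi_1 \bigl( \ker d\pi_2|_{(Z,v)} \bigr) \subset \sG_Z
\qquad \text{for all } (Z,v) \in B^\circ \times B' .
\end{equation}

The points $b \in S$ near $a$ with $\pi_1(b) \in B^\circ$ are mapped onto a
nonempty open subset of $\sM$.  At $\pi(b) = (Z,\zeta)$ the vector $L_j$ is
tangent to $\sM$, so it lifts to a vector in $T_bS$.  The lift lies in
$\ker d\pi_2$, and \eqref{eq:incl} gives $L_j \in \sG_Z$.  We can now apply Lemma
\ref{lem:fi}(a) to functions whose level sets are the local leaves of $\sG$.  It
shows that, on a nonempty open subset of $B^\circ$, the $\partial/\partial z_j$
and the fields of $\fg$ take values in $\sG$.

By definition $\sG_Z \times \{0\}$ lies in the image of $d\pi$ at $(Z,v_0)$, and
also at $(Z,v)$ for $v$ near $v_0$.  So if $X$ is one of these fields and $F$ is
a generator of $I(V)$, then $(XF) \circ \pi$ vanishes on an open subset of $\sN$.
It then vanishes identically, and $XF \in I(V)$.

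Applying the involution, we see that $I(V)$ is also invariant under the
$\partial/\partial \chi_j$.  Thus $\sV$ is invariant under translations in
$(z,\chi)$, which gives the last claim.
\end{proof}

Let $\Delta := \{ w=\tau \} \subset \C^d \times \C^d$, and define
\[
\sI := \bigl\{ F \in \C\{w,\tau\} \bigm| (X_1 \cdots X_l F)|_\Delta = 0
\text{ for all } l \geq 0 \text{ and } X_1,\dots,X_l \in \fg \bigr\} .
\]
A holomorphic function vanishes on a local leaf of $\fg$ exactly when all its
derivatives along $\fg$ vanish at one point of the leaf.  Suppose $F$ converges
on $W' \times W'$, where $W' \subset W$ is a polydisc centred at $0$, and let
$x \in W'$ be any regular point.  The identity theorem on $\Delta$ gives
\begin{equation} \label{eq:test}
F \in \sI \quad \Longleftrightarrow \quad F|_{\sL_x} = 0 .
\end{equation}
Hence $\sI$ is a prime ideal.  It is invariant under conjugation of
coefficients and under the exchange of $w$ and $\tau$.  Let $\sR$ be its zero
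set, and put
\[
P := \{ w \mid (w,\bar w) \in \sR \}, \qquad \hat M := \C^n \times P .
\]
Near each regular $x$ close to $0$, the set $P$ contains $\{ \Im f=0 \}$.  So
$I(P) = \sI$ by \eqref{eq:test}, and $P$ is irreducible with complexification
$\sR$.

\begin{lemma} \label{lem:flat}
$P$ is a Levi-flat subvariety of $\C^d$ of codimension at most $q$.
\end{lemma}

\begin{proof}
Let $k$ be the codimension of $\sR$.  Since $\sL_x \subset \sR$, we have
$k \leq q$.  The local flows of $\fg$ preserve $\sR$, and so they preserve its
singular set.  The ideal of the singular set is therefore invariant under $\fg$.
If that ideal vanished on $\Delta$ it would be contained in $\sI$, which is
impossible.  Thus $\sR$ is nonsingular at general points of $\Delta$.

Let $F_1,\dots,F_s$ generate $\sI$.  On $\Delta$ we have
$\partial_\tau F_i = -\partial_w F_i$, so the matrix
$\bigl(\partial_w F_i(w,w)\bigr)$ has generic rank $k$.  Let $\fh$ be the set of
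germs at $0$ of holomorphic vector fields $Y$ in $w$ such that $(YF)|_\Delta=0$
for all $F \in \sI$.  By Cramer's rule, $\fh$ spans a space of dimension $d-k$ at
a general point.

We claim that $Y\sI \subset \sI$ for $Y \in \fh$.  By symmetry, $\sI$ can equally
be defined with $\fg$ acting on $\tau$.  These derivatives preserve $\sI$ and
commute with $Y$.  So for $F \in \sI$ they take $YF$ to functions $YF'$ with
$F' \in \sI$, and those vanish on $\Delta$.  This proves the claim, and it shows
that $\fh$ is closed under brackets.

Moreover $\fh$ is invariant under conjugation of coefficients.  Near a general
real point $x$, the Frobenius theorem thus provides a submersion
$\varphi = \bar\varphi$ to $\C^k$ whose level sets are the leaves of $\fh$.  As
$\sR$ contains $\Delta$ and is tangent to $\fh$, it contains
$\{ \varphi(w) = \varphi(\tau) \}$ near $(x,x)$.  Both are manifolds of
codimension $k$ there, so they coincide.  Hence $P = \{ \Im \varphi = 0 \}$ near
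$x$.
\end{proof}

\begin{lemma} \label{lem:iter}
If $k \geq d-q$, then $\Psi_k$ has generic rank $2d-q$, and
$\sI = \{ F \mid F \circ \Psi_k \equiv 0 \}$.
\end{lemma}

\begin{proof}
Let $\nu_k$ be the generic rank of $\Psi_k$, and let $x$ be regular and close to
$0$.  By Lemma \ref{lem:fi}(c), $\Psi_k$ maps a neighbourhood of $(0,\dots,0,x)$
into $\sL_x$.  Since $Q_0$ is the identity,
$d = \nu_0 \leq \nu_1 \leq \dots \leq 2d-q$.  So $\nu_l = \nu_{l+1}$ for some
$l \leq d-q$.

Take a point near $(0,\dots,0,x)$ at which $\Psi_l$ has rank $\nu_l$.  The local
image of $\Psi_l$ is a germ of a manifold $S$.  By the rank theorem, $S$ is also
the local image of $\Psi_{l+1}$ at the corresponding point with $t_{l+1}=0$.
Thus $(w,\tau) \mapsto (Q_t(w),\tau)$ preserves $S$ locally for small $t$.
Differentiating in $z_j$ shows that $V_j(t)$ is tangent to $S$ for small $t$, and
hence for all $t$.  So $\fg$ is tangent to $S$.  The map $\tau \colon S \to \C^d$
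is a submersion, and its fibres now have dimension at least $d-q$.  It follows
that $\nu_l = 2d-q$.

For $k \geq d-q$, the image under $\Psi_k$ of any small neighbourhood of
$(0,\dots,0,x)$ therefore lies in $\sL_x$ and contains an open subset of it.  The
description of $\sI$ follows from \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
By Lemmas \ref{lem:flat} and \ref{lem:iter}, $\hat M$ is a Levi-flat subvariety
with the stated ideal.  It contains $M$, because $F \circ \Psi_d \equiv 0$
implies $F \circ \Psi_1 \equiv 0$.  Let $V \supset M$ be any Levi-flat
subvariety, and let $F \in I(V)$ depend only on $(w,\tau)$.  By Proposition
\ref{prop:tangent}, all derivatives of $F$ along $\fg$ lie in $I(V)$.  They
vanish on $\Delta$, since $\{0\} \times \R^d \subset M$.  So $F \in \sI$.  Such
functions $F$ generate $I(V)$, and therefore $\hat M \subset V$.
\end{proof}

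\begin{cor} \label{cor:ineq}
The codimension of $\sR$ is $r$, and $m \leq r \leq q$.
\end{cor}

\begin{proof}
Only $m \leq r$ remains to be shown.  Let $a_j(w)/b_j(w)$, $j=1,\dots,m$, be
independent meromorphic first integrals.  The functions
$a_j(w)b_j(\tau) - b_j(w)a_j(\tau)$ lie in $\sI$ by \eqref{eq:test}, and their
differentials are independent at general points of $\Delta \subset \sR$.
\end{proof}

\section{Levi-flat hypersurfaces and meromorphic functions} \label{sec:hyp}

If a principal ideal $(\rho)$ is invariant under the involution, then one of
$\rho+\rho^*$ and $i(\rho-\rho^*)$ generates it.  So we may always take
$\rho = \rho^*$.  We begin with the easy direction of Theorem \ref{thm:hyp}.

\begin{lemma} \label{lem:Hf}
Let $f$ be a nonconstant meromorphic germ that is real valued on $M$.  There is a
Levi-flat hypersurface $H_f$ that coincides with the nonsingular hypersurface
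$\{ \Im f = 0 \}$ near general points of $M$.  In particular
$M \subset \overline{H_f^*}$.
\end{lemma}

\begin{proof}
Write $f=a/b$ and $G := a(Z)\bar b(\zeta) - b(Z) \bar a(\zeta)$.  Then $G$
vanishes on $\sM$, and $dG \neq 0$ at general points of $\sM$.  So exactly one
irreducible factor $\rho$ of $G$, counted with multiplicity, vanishes on $\sM$.
Since $G^*=-G$, this uniqueness lets us assume $\rho = \rho^*$.  The set
$H_f := \{ \rho(Z,\bar Z) = 0 \}$ agrees with $\{ \Im f=0 \}$ near general points
of $M$.  A germ vanishing on $H_f$ thus vanishes on open subsets of
$\{ \rho=0 \}$ arbitrarily close to $0$.  Hence $I(H_f) = (\rho)$, and $H_f$ is
irreducible.
\end{proof}

\begin{lemma} \label{lem:weier}
Let $\rho = \rho^*$ be irreducible in $\C\{Z,\zeta\}$.  There is a set $\sC$ of
germs at $0$ of meromorphic functions of $Z$ with the following property.  A germ
$Y$ of a holomorphic vector field on $\C^N$ satisfies $Y\rho \in (\rho)$ if and
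only if $Yc=0$ for all $c \in \sC$.
\end{lemma}

\begin{proof}
After a linear change of $\zeta = (\zeta',\zeta_N)$, we will write $\rho$ near
suitable points $(Z_0,0)$ as a unit times a Weierstrass polynomial
\[
\Phi = \zeta_N^\nu + \sum_{j<\nu} \sum_\alpha
c_{j\alpha}(Z) \, (\zeta')^\alpha \zeta_N^j , \qquad \nu \geq 1 .
\]
If $\rho(0,\cdot) \not\equiv 0$, this is possible with $Z_0=0$, and the
$c_{j\alpha}$ are holomorphic at $0$.

Otherwise $\rho(\cdot,0) \equiv 0$, because $\rho = \rho^*$.  Expand
$\rho = \sum \rho_\beta(Z)\zeta^\beta$, and let $\nu \geq 1$ be the least
$\abs{\beta}$ with $\rho_\beta \not\equiv 0$.  We may assume that the coefficient
$a(Z)$ of $\zeta_N^\nu$ is not identically zero.  The preparation theorem applies
at every $(Z_0,0)$ with $a(Z_0) \neq 0$.  For each $Z$ near $Z_0$, the function
$\rho(Z,0,\zeta_N)$ vanishes to order exactly $\nu$ at $0$.  So $\Phi(Z,\cdot)$
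is the Weierstrass polynomial of $\rho(Z,\cdot)$ at $\zeta=0$.  Solving for it
degree by degree in $\zeta'$ expresses each $c_{j\alpha}$ as a universal
polynomial in $1/a$ and finitely many $\rho_\beta$.  Thus the $c_{j\alpha}$ are
meromorphic near $0$ and do not depend on $Z_0$.

In both cases let $\sC := \{ c_{j\alpha} \}$.  The degree of $Y\Phi$ in $\zeta_N$
is less than $\nu$.  By uniqueness in the division theorem, $\rho$ divides
$Y\rho$ at $(Z_0,0)$ if and only if $Y\Phi=0$, that is, if and only if $Y$
annihilates $\sC$.  This settles the first case.  In the second case,
divisibility at the origin implies divisibility at nearby points $(Z_0,0)$.  The
converse holds because these points lie on the irreducible germ $\{ \rho=0 \}$
and accumulate at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}, except for the algebraic case]
Lemma \ref{lem:Hf} shows that (iii) implies (ii), and (ii) clearly implies (i).
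Assume (i).  Write $I(H) = (\rho)$ and $\sH = \{ \rho=0 \}$, and take $\sC$ from
Lemma \ref{lem:weier}.  By Proposition \ref{prop:tangent}, the elements of $\sC$
are first integrals.  If they were all constant, every $\partial/\partial Z_j$
would be tangent to $\sH$, and $\sH$ would be the product of $\C^N$ with a
hypersurface.  This cannot be, since $\sM \subset \sH$ projects onto a
neighbourhood of $\zeta=0$.  So $m \geq 1$ by Lemma \ref{lem:fi}(b).

Suppose $m=1$, and let $f=a/b$ be nonconstant and real valued on $M$.  For any
Levi-flat hypersurface $H \supset M$ we have $dc \wedge df = 0$ for all
$c \in \sC$.  By Lemma \ref{lem:weier}, the holomorphic fields
\[
b^2 \left( \frac{\partial f}{\partial Z_j} \frac{\partial}{\partial Z_l}
- \frac{\partial f}{\partial Z_l} \frac{\partial}{\partial Z_j} \right)
\]
are tangent to $\sH$.  Near a general $p \in M$ they span the tangent spaces to
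the level sets of $f$.  As $\sM \subset \sH$, it follows that $\sH$ contains
$\{ f(Z) = \bar f(\zeta) \}$ near $(p,\bar p)$.  This is an open piece of the
complexification of $H_f$, so $H = H_f$ by irreducibility.

Suppose $m \geq 2$, and let $f_1,f_2$ be independent and real valued on $M$.  Any
two of the hypersurfaces $H_{f_1+\lambda f_2}$, $\lambda \in \R$, are transverse
at general points of $M$.  So they are all distinct.
\end{proof}

Following \cite{Leb07}, call $M$ \emph{almost minimal} at $0$ if each connected
neighbourhood $U$ of $0$ contains a local CR orbit that lies in no proper complex
subvariety of $U$.  The next statement was proved there for $d=2$.

\begin{cor}
If $M$ is almost minimal at $0$, then it lies in no Levi-flat hypersurface.
\end{cor}

\begin{proof}
Otherwise some nonconstant $a/b$ is real valued on $M$, and hence locally
constant on CR orbits away from $\{ b=0 \}$.  Each orbit then lies in $\{ b=0 \}$
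or in some $\{ a=\lambda b \}$.
\end{proof}

\section{The algebraic case} \label{sec:alg}

That the CR orbits of an algebraic manifold are algebraic goes back to
\cite{BER96}.  To finish the proof of Theorem \ref{thm:hyp} we need first
integrals that are single valued at the origin, where the orbit dimension may
drop.

\begin{prop}
If $M$ is real-algebraic, then there are $q$ independent algebraic meromorphic
germs at $0$ that are real valued on $M$.  Thus $m=q$.  For each of these germs
$f$, the hypersurface $H_f$ is real-algebraic.
\end{prop}

\begin{proof}
Normal coordinates can be reached by an algebraic change of variables, and then
$Q$ is algebraic \cite{BER99}.  So $\Psi_d$ is an algebraic map of generic rank
$2d-q$, and its image lies in an algebraic variety of that dimension.  Let $x$ be
regular.  By Lemma \ref{lem:iter} and \eqref{eq:test} this variety contains
$\sL_x$.  The dimensions agree, so $\sL_x$ is an algebraic manifold.

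Let $\Pi$ be an affine $q$-plane through $x$ that is transverse to the leaf of
$\fg$.  The transverse intersection $\sL_x \cap (\C^d \times \Pi)$ is the graph
of a map $\tau = \theta(w)$ of rank $q$.  The components of $\theta$ are first
integrals near $x$, and they are algebraic by the algebraic implicit function
theorem.

Let $K$ be the field of meromorphic functions on $W$ that are algebraic over
$\C(w)$.  Each $V_j(t)$ is a derivation of $K$.  Let
\[
\theta_i^l + c_1 \theta_i^{l-1} + \dots + c_l = 0
\]
be the minimal equation over $K$ of a component $\theta_i$.  Applying $V_j(t)$
gives an equation of lower degree, so $V_j(t) c_\mu = 0$ for all $\mu$.  Thus the
$c_\mu$ are algebraic meromorphic first integrals on $W$.  The minimal polynomial
has simple roots, so differentiation shows that $d\theta_i$ lies in the span of
the $dc_\mu$ at general points near $x$.  Letting $i$ vary, we find $q$
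independent functions among the coefficients.  The functions $(c+\bar c)/2$ and
$(c-\bar c)/(2i)$ are again algebraic, and they are real valued on $M$ by the
proof of Lemma \ref{lem:fi}(b).  This gives the first claim, and $m=q$ by
Corollary \ref{cor:ineq}.

Finally, $f(Z) - \bar f(\zeta)$ is a nonzero algebraic function, so a nonzero
polynomial vanishes on its zero set.  That polynomial vanishes on $H_f$.
\end{proof}

\section{Examples} \label{sec:ex}

We first reduce Theorem \ref{thm:values} to a problem about vector fields.  Call
a holomorphic germ \emph{real} if its Taylor coefficients are real.  Let
$X \not\equiv 0$ be a real germ of a holomorphic vector field at $0 \in \C^e$.
Denote by $m(X)$ the largest number of independent meromorphic germs annihilated
by $X$.  Denote by $r(X)$ the codimension of the zero set of
\[
\sI_X := \bigl\{ F \in \C\{\xi,\eta\} \bigm|
F\bigl(\exp(\lambda X)(\eta),\eta\bigr) \equiv 0 \bigr\} ,
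\qquad \xi,\eta \in \C^e .
\]

\begin{lemma} \label{lem:realize}
For all $n \geq 1$ and $d \geq e$ there is an $M$ of CR dimension $n$ and
codimension $d$ with $(m,r,q) = (m(X),r(X),e-1)$.
\end{lemma}

\begin{proof}
Write $w = (w',w'') \in \C^e \times \C^{d-e}$, and define $M$ by
\[
w' = \exp\bigl(i\abs{z_1}^2 X\bigr)(\bar w'), \qquad
w''_j = \bar w''_j + i \abs{z_1}^{2j+2} \quad (1 \leq j \leq d-e) .
\]
Since $X$ is real, the corresponding $Q$ satisfies the identities for normal
coordinates.  We have $V_j=0$ for $j>1$, and
\[
V_1(t) = i\chi_1 \Bigl( X + \sum_j (j+1)(z_1\chi_1)^j
\frac{\partial}{\partial w''_j} \Bigr) .
\]
So $\fg$ is spanned by $X$ and the $\partial/\partial w''_j$.  Lemma \ref{lem:fi}
gives the values of $q$ and $m$.  The germ $\sR$ is the product of the zero set of
$\sI_X$ with $\C^{2(d-e)}$, which gives the value of $r$.
\end{proof}

The submanifolds $M_\lambda$ of \cite{Leb07} arise in this way from diagonal
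linear fields on $\C^2$.  The next lemma raises $q$ while keeping $m$ and $r$.

\begin{lemma} \label{lem:raise}
There is a real $X' \not\equiv 0$ on $\C^{e+1}$ with $m(X') = m(X)$ and
$r(X') = r(X)$.
\end{lemma}

\begin{proof}
Multiplying $X$ by $\xi_1^2$ does not change its leaves near general points, so
it changes neither $m(X)$ nor $\sI_X$.  We may thus assume that $X$ vanishes to
second order at $0$.  Then $X$ raises the order at $0$ of every nonzero
meromorphic germ, the order of a quotient being the difference of the orders.
Put $X' := X + v\,\partial/\partial v$.

A meromorphic germ in $(\xi,v)$ has a Laurent expansion $\sum f_j(\xi)v^j$ with
meromorphic coefficients.  If $X'$ annihilates it, then $Xf_j = -jf_j$.
Comparing orders gives $f_j=0$ for $j \neq 0$.  So $m(X') = m(X)$.

A germ $\sum F_{ab}(\xi,\eta) v^a (v')^b$ lies in $\sI_{X'}$ if and only if
\[
\sum_{a+b=c} e^{a\lambda} F_{ab}\bigl(\exp(\lambda X)(\eta),\eta\bigr) \equiv 0
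\qquad \text{for all } c \geq 0 .
\]
Because $X$ raises orders, each Taylor coefficient in $\eta$ of
$F_{ab}(\exp(\lambda X)(\eta),\eta)$ is a polynomial in $\lambda$.  The
exponentials are linearly independent over polynomials, so the condition says
that every $F_{ab}$ lies in $\sI_X$.  By Krull's intersection theorem, $\sI_{X'}$
is generated by $\sI_X$.  So $r(X') = r(X)$.
\end{proof}

We come to the main construction.

\begin{prop} \label{prop:example}
Let $r \geq 2$ and $0 \leq m \leq r-1$.  There is a real germ $X \not\equiv 0$ on
$\C^{r+1}$ with $r(X)=r$ and $m(X)=m$.
\end{prop}

\begin{proof}
Let $k := r-1$.  For $u \in \C^k$ put
\[
g(u) := (u_1,\dots,u_m,e^{u_{m+1}}-1,\dots,e^{u_k}-1), \qquad h(u) := u_1^2 .
\]
For $\sigma \neq 0$ and $u$ in the unit polydisc, the formula
\[
T(\sigma,\sigma u) := \frac{e^{h(u)}}{\sigma} \bigl( 1, g(u) \bigr)
\]
defines an injective holomorphic map from an open subset of $\C^r$ to $\C^r$.
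The space of leaves of $X$ will consist of two charts glued by $T$.

\emph{Step 1: a factorization.}
Let $\sB$ be the Banach algebra of Laurent series $\sum c_j s^j$ with norm
$\sum \abs{c_j} 2^{\abs{j}} < \infty$.  Let $\sB_+$ and $\sB_-$ be the
subalgebras of series involving only $j \geq 0$ and only $j \leq 0$.  Their
elements are holomorphic on the discs $\abs{s}<2$ and $\abs{s}>1/2$ of $\bP^1$
respectively.  For small $(x,y,u) \in \C \times \C \times \C^k$ we solve
\begin{equation} \label{eq:RH}
(1+xs) P_- = g\bigl( (1+y/s) P_+ \bigr), \qquad
P_\pm \in (\sB_\pm)^k, \quad P_+|_{s=0} = u .
\end{equation}
The unknowns are $P_+-u \in (s\sB_+)^k$ and $P_-$.  At the origin the linearized
operator is $(p_+,p_-) \mapsto p_- - p_+$, which is an isomorphism onto $\sB^k$.
By the implicit function theorem, \eqref{eq:RH} has a unique small solution, and
it depends holomorphically on $(x,y,u)$.  Next split
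\[
h\bigl( (1+y/s)P_+ \bigr) = A_+ + A_-, \qquad
A_\pm \in \sB_\pm, \quad A_+|_{s=0} = 0 .
\]
By uniqueness, $P_\pm$ and $A_\pm$ have real coefficients and vanish for $u=0$.
For $x=y=0$ they are $P_+=u$, $P_-=g(u)$, $A_+=0$ and $A_-=h(u)$.

\emph{Step 2: the vector field.}
Let $B$ be a small ball about $0$ in the space $\C^{r+1}$ of $(x,y,u)$, and let
$\beta \colon \tilde B \to B$ be the blow-up along $\{ x=y=0 \}$.  From now on $s$
is the holomorphic map $x/y \colon \tilde B \to \bP^1$.  Coordinates on
$\tilde B$ are $(s,y,u)$ where $s \neq \infty$, and $(1/s,x,u)$ where $s \neq 0$.
Let $D$ be the exceptional divisor, with coordinates $(s,u)$, and let
$E := \beta^{-1}(0) \cong \bP^1$.  Define holomorphic maps to $\C^r$ by
\begin{align*}
\phi_+ &:= e^{A_+} \bigl( s, (s+y)P_+ \bigr) && \text{where } \abs{s}<2, \\
\phi_- &:= e^{A_-} \bigl( 1/s, (1/s+x)P_- \bigr) && \text{where } \abs{s}>1/2 .
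\end{align*}
Step 1 says that $\phi_- = T \circ \phi_+$ where both are defined.  On $D$,
\begin{equation} \label{eq:onD}
\phi_+ = (s,su), \qquad \phi_- = \frac{e^{h(u)}}{s} \bigl( 1,g(u) \bigr) .
\end{equation}
So the maps $\phi_\pm$ have generic rank $r$, and the kernels of their
differentials form a single meromorphic line field on $\tilde B$.

Every meromorphic function on $\tilde B$ comes from one on $B$, by Levi's
extension theorem.  We apply this to the ratios of the components of the line
field in the coordinates $(x,y,u)$, and then clear denominators.  We obtain a
germ $X \not\equiv 0$ of a holomorphic vector field whose leaves near general
points are the fibres of $\phi_\pm \circ \beta^{-1}$.  The maps $\phi_\pm$ commute
with conjugation, so $X$ can be taken real.

\emph{Step 3: $r(X)=r$.}
Let $\Gamma \subset \tilde B \times \tilde B$ consist of the pairs $(p,p')$ such
that one of the maps $\phi_\pm$ is defined at both points and takes the same
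value at them.  Shrink $B$ so that $\abs{A_\pm} < 1/10$.  Comparing first
components gives
\[
e^{-1/5} \abs{s(p)} \leq \abs{s(p')} \leq e^{1/5} \abs{s(p)}
\qquad \text{on } \Gamma .
\]
So the closure of $\Gamma$ is covered by the two open sets
$\{ \abs{s(p)},\abs{s(p')}<2 \}$ and $\{ \abs{s(p)},\abs{s(p')}>1/2 \}$.  Since $T$
is injective, $\Gamma$ is given by $\phi_+(p) = \phi_+(p')$ in the first set and by
$\phi_-(p) = \phi_-(p')$ in the second.  Hence $\Gamma$ is a closed analytic subset
of $\tilde B \times \tilde B$.

Near a general diagonal point, $\Gamma$ is a manifold of dimension $r+2$.  Let
$\Gamma'$ be the union of its irreducible components of that dimension.  By
Remmert's proper mapping theorem, $(\beta \times \beta)(\Gamma')$ is an analytic
subset of $B \times B$ of dimension at most $r+2$.  It contains
$(\exp(\lambda X)(\eta),\eta)$ for general $\eta$ and small $\lambda$, so its ideal
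at $0$ lies in $\sI_X$.  Thus $r(X) \geq 2(r+1)-(r+2) = r$.  The opposite
inequality follows from Lemma \ref{lem:realize} and Corollary \ref{cor:ineq}.

\emph{Step 4: first integrals factor through $\phi_\pm$.}
Let $f \not\equiv 0$ be a meromorphic germ with $Xf=0$.  We regard it as a
function near $E$.  At the point $s=0$ of $E$ we have $A_+=0$ and $dP_+ = du$.  So
\[
\sigma := se^{A_+}, \qquad v := (s+y)e^{A_+}, \qquad p := P_+
\]
are local coordinates there, and $\phi_+ = (\sigma,vp)$.  Hence $f$ is invariant
under the circle action $(\sigma,v,p) \mapsto (\sigma,\lambda v,\lambda^{-1}p)$.

Write $f=a/b$ in these coordinates, and let $a_l$, $b_l$ be the components of
weight $l \in \mathbb{Z}$ for this action.  Taking Fourier coefficients in the
invariance relation gives $a_l b = a b_l$.  So $f = a_l/b_l$ for any $l$ with
$b_l \not\equiv 0$.  After multiplying both by a power of $v$ or of $p_1$, we may
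assume $l=0$.  A convergent series of weight zero is a convergent series in
$\sigma$ and $vp$.  Therefore $f = F_+ \circ \phi_+$ near this point, for a nonzero
meromorphic germ $F_+$ at $0 \in \C^r$.

At the point $s=\infty$ of $E$ we have $A_-=0$ and $dP_- = du$.  The same argument
gives $f = F_- \circ \phi_-$ there.

\emph{Step 5: $m(X)=m$.}
For $j \leq m$, equation \eqref{eq:RH} shows that the $j$th components of
$(1+y/s)P_+$ and $(1+xs)P_-$ agree.  They define a meromorphic function $\psi_j$ on
$\tilde B$, and hence on $B$.  It is a ratio of components of $\phi_\pm$, so
$X\psi_j=0$.  On $D$ it equals $u_j$.  Thus $m(X) \geq m$.

Conversely, let $f$ be as in Step 4.  By \eqref{eq:onD}, the restriction
$R := f|_D$ is defined and is not identically zero, and
\begin{equation} \label{eq:R}
R = F_+(s,su) \ \text{ near } s=0, \qquad
R = F_-\Bigl( \frac{e^{h(u)}}{s}, \frac{e^{h(u)}}{s}\, g(u) \Bigr)
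\ \text{ near } s=\infty .
\end{equation}
Now $R$ is the quotient of the terms of lowest order in $(x,y)$ of the numerator
and the denominator of the germ $f$.  So $R$ is a rational function of $s$ over
the field of meromorphic germs in $u$.

Expand the numerator and denominator of $F_+$ in homogeneous polynomials.  The
first formula in \eqref{eq:R} then shows that the Laurent coefficients of $R$ at
$s=0$ lie in the subfield $\C(u)$.  A Laurent series is rational exactly when its
coefficients eventually satisfy a linear recurrence.  The solvability of this
homogeneous linear system is not affected by a field extension.  Hence
$R \in \C(u)(s)$.

Let $c_j \in \C(u)$ be the coefficient of $s^{-j}$ in the expansion of $R$ at
infinity.  The second formula in \eqref{eq:R} gives, in the same way,
\[
c_j(u) = e^{ju_1^2} \gamma_j\bigl(g(u)\bigr)
\]
with $\gamma_j$ rational.  Exponentials of distinct polynomials without constant
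term are linearly independent over $\C(u)$.  So
$e^{u_1^2},e^{u_{m+1}},\dots,e^{u_k}$ are algebraically independent over $\C(u)$.
It follows that $c_j=0$ for $j \neq 0$, and that $R = c_0$ is a rational function
of $u_1,\dots,u_m$.

The germ $f - c_0(\psi_1,\dots,\psi_m)$ is annihilated by $X$ and vanishes on $D$.
We saw that no nonzero first integral vanishes on $D$.  So
$f \in \C(\psi_1,\dots,\psi_m)$, and $m(X)=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
The inequalities are given by Corollary \ref{cor:ineq}.  If $r=1$, then $\hat M$
is a Levi-flat hypersurface, and $m=1$ by Theorem \ref{thm:hyp}.  If $q=d$, then
$\fg=0$, so $w_1,\dots,w_d$ are first integrals and $m=d$.

Conversely, let $(m,r,q)$ satisfy the conditions.  If $q=d$, take
$M = \{ \Im w=0 \}$.  If $q<d$, we start from a real vector field $X$ on $\C^{r+1}$
with $m(X)=m$ and $r(X)=r$.  For $m=r$ the field $\partial/\partial \xi_1$ will do.
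For $m<r$ the conditions force $r \geq 2$, and we use Proposition
\ref{prop:example}.  Applying Lemma \ref{lem:raise} a total of $q-r$ times gives a
field on $\C^{q+1}$ with the same two invariants.  Lemma \ref{lem:realize} then
produces $M$.
\end{proof}

\end{document}
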